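\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{W^{s,p}}
\newcommand{\mass}{\mathbf M}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MO}{MO}

\title{Fractional Sobolev liftings in compact fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
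Let $\pi:\E\to\N$ be a smooth bundle of closed manifolds with fibre $\F$, let $\M$ be a compact manifold, and let $0<s<1$, $sp<\dim\M$ and $\ell=\lfloor sp\rfloor$. Suppose that $\pi_k(\F)\to\pi_k(\E)$ has finite image for $1\le k<\ell$. We prove that all maps in $\W(\M,\N)$ lift to $\W(\M,\E)$ if and only if continuous maps on the $\ell$-skeleton of $\M$ lift and $\pi_1(\F),\dots,\pi_{\ell-1}(\F)$ are finite. For finite $\F$ and simply-connected $\M$, this is the theorem of Mironescu and Van Schaftingen on compact coverings.

On contractible domains we also solve the problem for every homogeneous fibration $G\to G/H$ of a compact connected Lie group, with no further hypothesis. In contrast, we show that for general bundles the answer is not determined by the homotopy exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

We work under the following assumptions:
\begin{gather}
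\text{$\E$, $\N$ are closed connected manifolds and $\pi:\E\to\N$ is a smooth submersion,}\label{a1}\\
\text{$\M$ is a compact connected Riemannian $m$-manifold, with or without boundary,}\label{a2}\\
0<s<1,\qquad 1\le p<\infty,\qquad \ell:=\lfloor sp\rfloor.\label{a3}
\end{gather}
By \eqref{a1}, $\pi$ is a fibre bundle. Its fibre $\F$ is compact and may be disconnected. Since $\E$ is connected, the conditions on $\pi_k(\F)$ that appear below do not depend on the base point.

We embed $\E$ and $\N$ in Euclidean spaces. The space $\W(\M,\N)$ consists of the measurable maps $u:\M\to\N$ for which
\[
|u|_{\W}^p:=\int_\M\int_\M\frac{|u(x)-u(y)|^p}{d_\M(x,y)^{m+sp}}\,dx\,dy<\infty .
\]
We say that the \emph{lifting property} holds if every $u\in\W(\M,\N)$ equals $\pi\circ\wt u$ a.e.\ for some $\wt u\in\W(\M,\E)$.

\medskip
Here is what is known. For coverings, the question originates with Bourgain, Brezis and Mironescu \cite{BBM}, who treated $\R\to\Sp^1$, and with Bethuel and Chiron \cite{BC}. Mironescu and Van Schaftingen \cite[Theorem 1]{MVS} completed the compact case: if $\F$ is finite with at least two points, $\M$ is simply-connected and $m\ge2$, then the lifting property fails exactly when $1\le sp<2$. Van Schaftingen \cite{VS1} later described the liftings to non-compact coverings.

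For fibres of positive dimension, the results we know of concern first-order spaces and particular bundles. For the Hopf fibration $\Sp^3\to\Sp^2$, maps in $W^{1,p}$ on a ball lift when $p<2$, and need not lift when $2\le p<m$ \cite{BC,B20}. The liftable maps in $W^{1,2}(\mathbb B^3,\Sp^2)$ were recently characterized in \cite{GLZ}. See also \cite{He} for moving frames and \cite{AK,Ko} for homogeneous targets on three-dimensional domains.

\medskip
Our main result extends the fractional part of \cite[Theorem 1]{MVS} to bundles and to arbitrary domains. When $sp<m$, it involves the following topological condition:
\begin{equation}\tag{T}\label{T}
\begin{gathered}
\text{for every smooth triangulation of $\M$, with $\ell$-skeleton $\M^\ell$,}\\
\text{every continuous map $\M^\ell\to\N$ has a continuous lifting $\M^\ell\to\E$.}
\end{gathered}
\end{equation}
This condition is automatic for $\ell=0$. For $\ell\ge1$ and contractible $\M$, it means that $\pi_\ell(\E)\to\pi_\ell(\N)$ is onto (Lemma~\ref{lemT}).

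\begin{theorem}\label{th1}
Assume \eqref{a1}--\eqref{a3} and $sp<m$. Assume that $\pi_k(\F)\to\pi_k(\E)$ has finite image for $1\le k\le\ell-1$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The lifting property holds.
\item[(b)] Condition \eqref{T} holds and the groups $\pi_1(\F),\dots,\pi_{\ell-1}(\F)$ are finite.
\end{enumerate}
\end{theorem}

Coverings satisfy the assumption and the finiteness condition trivially. For a non-trivial covering and a simply-connected $\M$, \eqref{T} fails only for $\ell=1$, which gives back the range $1\le sp<2$.

The assumption also holds whenever the fibre is null-homotopic in $\E$. Here are two examples, with $sp<m$.
\begin{itemize}
\item A Hopf fibration with fibre $\Sp^{r-1}$, $r\in\{2,4,8\}$, has the lifting property if and only if $sp<r$.
\item Let $\M$ be a ball and $3\le k\le n/2$. All $\W$ fields of $k$-planes in $\R^n$ admit $\W$ orthonormal frames if and only if $sp<1$ or $3\le sp<4$. Indeed, the fibre $O(k)$ is disconnected, with $\pi_1=\Z/2$, $\pi_2=0$ and $\pi_3$ infinite.
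\end{itemize}

For homogeneous fibrations, no assumption on the fibre is needed.

\begin{theorem}\label{th2}
Let $G$ be a compact connected Lie group, $H$ a closed subgroup, and $\pi:G\to G/H$ the projection. Assume \eqref{a2}--\eqref{a3}, with $\M$ contractible and $1\le sp<m$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The lifting property holds.
\item[(b)] The map $\pi_\ell(G)\to\pi_\ell(G/H)$ is onto, and $\pi_k(H)\to\pi_k(G)$ has finite kernel for $1\le k\le\ell-1$.
\end{enumerate}
\end{theorem}

For instance, when $sp<\min\{8,m\}$, the bundle $SO(6)\to\Sp^5$ has the lifting property if and only if $sp<5$ or $sp\ge7$. In the latter range liftings exist even though $\pi_3(\F)=\Z$.

The positive parts of both theorems come from the next result, which also covers the remaining exponents.

\begin{theorem}\label{th3}
Assume \eqref{a1}--\eqref{a3}.
\begin{enumerate}
\item[(i)] If $sp<m$, the lifting property implies \eqref{T}.
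\item[(ii)] Let $sp<m$ and assume \eqref{T}. Assume that for each $1\le k\le\ell-1$,
\begin{equation}\label{A}
\begin{gathered}
\text{either $\pi_k(\F)$ is finite, or else}\\
\text{$k\ge2$, $H^k(\M;\R)=0$ and $\pi_k(\F)\to H_k(\E;\R)$ has finite kernel.}
\end{gathered}
\end{equation}
Then every $u\in\W(\M,\N)$ has a lifting with $|\wt u|_{\W}^p\le C(1+|u|_{\W}^p)$.
\item[(iii)] If $sp\ge m$, the lifting property holds if and only if every continuous map $\M\to\N$ has a continuous lifting.
\end{enumerate}
\end{theorem}

Theorems~\ref{th1} and \ref{th2} suggest a single criterion for all compact bundles: \eqref{T}, together with the finiteness of the kernels of $\pi_k(\F)\to\pi_k(\E)$ for $1\le k<\ell$. This is false, and so is any criterion based only on the homotopy sequence.

\begin{theorem}\label{th4}
There is a principal $\Sp^3$-bundle over $\Sp^2\times\Sp^2$ whose homotopy exact sequence is isomorphic to that of the trivial bundle, and for which the lifting property fails whenever $4\le sp<m$.
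\end{theorem}

We do not have a necessary and sufficient condition for arbitrary compact bundles, and we do not treat $s\ge1$.

\medskip
A continuous lifting to a covering is unique up to finitely many choices, so the task in \cite{MVS} is to estimate it. In a bundle, a good lifting has to be selected. We do this scale by scale, on the skeleta of a randomly translated grid. Where the map is almost constant, the lifting is inherited from the previous scale and becomes flatter. Elsewhere it is rebuilt, at bounded cost, in the homotopy class of a fixed topological lifting.

Several ingredients have earlier sources. Lemma~\ref{osc} is a version for skeleta of the reverse oscillation inequality of \cite{MVS}. For $\ell=0$, our construction is a variant of the dyadic one in \cite{BBM}. Finite homotopy groups are used to get uniform Lipschitz bounds in \cite{FW}, and in Van Schaftingen's multiscale solution of the extension problem for traces \cite{VS2}, whose criterion parallels Theorem~\ref{th1}(b). The treatment of infinite groups by bounded primitives and rounding in a lattice follows an idea of \cite{CDMW}. The counterexamples are in the spirit of \cite{B14,B20,MoVS}, and Lemma~\ref{lower} adapts the degree estimate of \cite{BBM2}.

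\medskip
Section~\ref{s2} collects facts on bundles. Section~\ref{s3} constructs the liftings. Section~\ref{s4} deals with the topological obstruction. Section~\ref{s5} deals with the analytical one and contains the proofs of Theorems~\ref{th1}, \ref{th2} and \ref{th4}.

\section{About fibre bundles}\label{s2}

\subsection{Transport between fibres}
Let $\Pi_\N$ and $\Pi_\E$ be the nearest point projections. Fix a small $\eta>0$. For $y\in\N$ and $z\in\E$ with $|\pi(z)-y|\le\eta$, let $P(y,z)$ be the point of $\pi^{-1}(y)$ nearest to $z$, and set
\[
P_t(y,z):=P\bigl(\Pi_\N((1-t)\pi(z)+ty),z\bigr),\qquad 0\le t\le1.
\]
This map is smooth and Lipschitz in $(t,y,z)$, and
\begin{equation}\label{P}
P_0(y,z)=z,\qquad P_1=P,\qquad |\partial_tP_t(y,z)|\le C|\pi(z)-y|.
\end{equation}
We also arrange that each subset of $\N$ of diameter at most $\eta$ lies in one of finitely many closed balls over which the bundle is smoothly trivial.

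A homotopy $\Psi$ in $\E$ is \emph{vertical} if $\pi\circ\Psi$ does not depend on time. On finite complexes we use the homotopy lifting property freely. In particular, a vertical homotopy of the restriction of a map to a subcomplex extends to a vertical homotopy of the whole map. When the data are Lipschitz, such liftings and homotopies can be taken Lipschitz: approximate them, then apply $P$.

\begin{lemma}\label{lemT}
Let $1\le\ell<m$. If \eqref{T} holds, then $\pi_\ell(\E)\to\pi_\ell(\N)$ is onto. Equivalently, every map $\Sp^{\ell-1}\to\F$ which is null-homotopic in $\E$ is null-homotopic in $\F$. If $\M$ is contractible, this property implies \eqref{T}.
\end{lemma}

\begin{proof}
The equivalence comes from the exact sequence. Let $\F_c$ be the components of $\pi^{-1}(y_0)$, and let $z_c\in\F_c$. If surjectivity fails, choose for each $c$ a class $\alpha_c\in\pi_\ell(\N,y_0)$ outside the image of $\pi_\ell(\E,z_c)$. Take a triangulation with pairwise disjoint $(\ell+1)$-simplices $\sigma_c$. Define a map on $\M^\ell$ which represents $\alpha_c$ on one open $\ell$-face of $\sigma_c$ and equals $y_0$ elsewhere. The complement of these open faces is connected, so a lifting sends it into a single $\F_c$. Its restriction to $\partial\sigma_c$ then contradicts the choice of $\alpha_c$.

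If $\M$ is contractible, $\M^\ell$ is homotopy equivalent to a wedge of $\ell$-spheres, whence the converse.
\end{proof}

\subsection{Primitives}
In the rest of this section we assume \eqref{A}. Let $I$ be the set of those $k\in\{2,\dots,\ell-1\}$ for which $\pi_k(\F)$ is infinite. In Theorem~\ref{th1} the set $I$ is empty, and all mentions of primitives can be ignored.

For $k\in I$, the image $\Gamma_k$ of $\pi_k(\F)$ in $H_k(\E;\R)$ is a lattice in its linear span $W_k$. By de Rham's theorem there is a closed $W_k$-valued $k$-form $\theta_k$ on $\E$ whose integral over any $k$-sphere in a fibre is the class of that sphere.

Let $Y\subset\R^n$ be a compact polyhedron and $f:Y\to\E$ a Lipschitz map. Chains are real polyhedral chains, and $\mass$ denotes their mass. A \emph{primitive} of $f$ is a family $b=(b_k)_{k\in I}$ of linear maps from the $(k-1)$-chains of $Y$ to $W_k$ such that
\[
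b_k(\partial A)=\int_Af^*\theta_k\qquad\text{for every $k$-chain $A$.}
\]
Two primitives are \emph{equivalent} if they agree on cycles. A Lipschitz homotopy $\Psi$ from $f$ to $f'$ \emph{transports} $b$ to the primitive
\[
c\mapsto b_k(c)+\int_{[0,1]\times c}\Psi^*\theta_k
\]
of $f'$. By Stokes' formula, the equivalence class of the result depends only on that of $b$ and on the homotopy class of $\Psi$ with fixed ends. We need two facts from linear algebra.
\begin{enumerate}
\item[(P1)] A primitive on a subpolyhedron which is equivalent to the restriction of $b$ extends to a primitive on $Y$ equivalent to $b$.
\item[(P2)] If $e$ is an $\ell$-cube and $f:e\to\E$ is Lipschitz, every primitive on $\partial e$ extends to $e$. This is because $H_k(e,\partial e)=0$ for $k<\ell$.
\end{enumerate}

\subsection{Bounds on a single cell}

\begin{lemma}\label{cellb}
Let $e$ be the unit $i$-cube, $i\le\ell$, let $f:e\to\E$ be $\Lambda$-Lipschitz, and let $b$ be a primitive of $f$. Assume that $|b_k(c)|\le\Lambda\mass(c)$ for chains in $\partial e$, and that $|b_k(e)|\le\Lambda$ if $i=k-1$. Then there is a primitive $b'$ which agrees with $b$ on the chains whose boundary lies in $\partial e$, and which satisfies $|b'_k(c)|\le C(\Lambda)\mass(c)$ for all $c$.
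\end{lemma}

\begin{proof}
Let $c$ be a $(k-1)$-chain with boundary in $\partial e$. If $i=k-1$, it is a multiple of $e$. If $i\ge k$, radial projection from a well-chosen centre \cite{FF} gives $c=c'+\partial A$, with $c'$ in $\partial e$ and $\mass(c')+\mass(A)\le C\mass(c)$. In both cases $|b_k(c)|\le C(\Lambda)\mass(c)$. Extend $b_k$ from this subspace by the Hahn--Banach theorem. The subspace contains all boundaries, so the extension is a primitive.
\end{proof}

\begin{lemma}\label{cellf}
For each $\Lambda$ there is $\Lambda'$ with the following property. Let $e$ be the unit $i$-cube, $i\le\ell$, and let $v:e\to\N$ be $1$-Lipschitz with $\diam v(e)\le\eta$. Let $g$ be a Lipschitz lifting of $v$ which is $\Lambda$-Lipschitz on $\partial e$. If $i\in I$, assume also that $|\int_eg^*\theta_i|\le\Lambda$. Then $v$ has a $\Lambda'$-Lipschitz lifting equal to $g$ on $\partial e$. If $i\le\ell-1$, it can be chosen vertically homotopic to $g$ relative to $\partial e$.
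\end{lemma}

\begin{proof}
Let $i\ge1$, the case $i=0$ being trivial. It suffices to show that any sequence of data $(v_j,g_j)$ has a subsequence along which one $\Lambda'$ works. We may assume that $g_j=(v_j,\gamma_j)$ in a fixed trivialization, and that the maps $\gamma_j|_{\partial e}$ converge uniformly to a Lipschitz map $\gamma:\partial e\to\F$. For large $j$, they are joined to $\gamma$ by uniformly Lipschitz homotopies. Inserting these in a collar reduces us to the case $\gamma_j|_{\partial e}=\gamma$, and changes the integrals by bounded amounts.

If $i=\ell$, we now use $(v_j,\gamma_1)$. If $i<\ell$, the class of $\gamma_j$ relative to $\partial e$ differs from that of $\gamma_1$ by some $\alpha_j\in\pi_i(\F)$. When $i\in I$, the image of $\alpha_j$ in $\Gamma_i$ is
\[
\int_e(v_j,\gamma_j)^*\theta_i-\int_e(v_j,\gamma_1)^*\theta_i,
\]
which is bounded. So by \eqref{A} the $\alpha_j$ range over a finite set in all cases. Along a subsequence $\alpha_j$ is constant, and a single Lipschitz representative serves for all $j$.
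\end{proof}

\section{Lifting}\label{s3}

We use the grids $a+h_j\Z^n$ in $\R^n$, where $h_j=h_0L^{-j}$ and $L\ge3$ is an odd integer. Their closed cubes of side $h_j$ are the cubes of \emph{level} $j$. Each has $L^n$ \emph{children} of level $j+1$. If $Y$ is a union of cubes of level $j$, we write $Y^i_j$ for its $i$-skeleton in that grid; it is empty if $i<0$. We set
\[
d:=\max\{\ell-1,0\},\qquad\text{so that } d<sp.
\]

\subsection{Oscillations on generic skeleta}
For $V\in\W(\R^n,\R^\nu)$, let $V_t(x)$ be the mean of $V$ on $B_t(x)$, and let
\[
\MO_V(x,t):=\fint_{B_t(x)}\fint_{B_t(x)}|V(y)-V(z)|^p\,dy\,dz,\qquad \mu_V(t):=\int_{\R^n}\MO_V(x,t)\,dx.
\]
Since $\mu_V(t)\le Ct^{-n}\iint_{|y-z|<2t}|V(y)-V(z)|^p$, we have
\begin{equation}\label{mu}
\lim_{t\to0}\frac{\mu_V(t)}{t^{sp}}=0,\qquad \sum_{j\ge0}\frac{\mu_V(tL^{-j})}{(tL^{-j})^{sp}}\le C|V|_{\W}^p\quad\text{for all }t>0.
\end{equation}
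Suppose that a compact set $\Sigma$ can be covered by $O(t^{-\ell})$ balls of radius $t$ as $t\to0$. Summing over these balls gives
\begin{equation}\label{vmo}
\int_{\R^n}\sup_{x\in\Sigma+a}\MO_V(x,t)\,da\le Ct^{-\ell}\mu_V(2t)\to0\qquad\text{as }t\to0.
\end{equation}

\begin{lemma}\label{osc}
If $V\in\W(\R^n,\R^\nu)$ is continuous, then
\[
\fint_{[0,h_0)^n}\sum_{j\ge0}\ \sum_{Q\text{ of level }j}\bigl(\osc_{Q^d_{j+1}}V\bigr)^p\,h_j^{n-sp}\,da\le C|V|_{\W}^p,
\]
where $C$ depends only on $n,s,p,L$.
\end{lemma}

\begin{proof}
For $i\ge0$, let $\Sigma_i(Q)$ be a $2^{-i}h_j$-dense subset of $Q^d_{j+1}$ with at most $C2^{id}$ points, obtained from a model by translation and dilation. We write $V(x)$ as $V_{h_j}(x)$ plus the telescoping series of the means at radii $2^{-i}h_j$. For $d<\gamma<sp$, H\"older's inequality gives
\begin{align*}
\bigl(\osc_{Q^d_{j+1}}V\bigr)^p&\le C\Bigl(\sum_{i\ge0}\max_{\xi\in\Sigma_i(Q)}\MO_V(\xi,C2^{-i}h_j)^{1/p}\Bigr)^p\\
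&\le C\sum_{i\ge0}2^{i(\gamma-d)}\sum_{\xi\in\Sigma_i(Q)}\MO_V(\xi,C2^{-i}h_j).
\end{align*}
After summation in $Q$ and averaging in $a$, the quantity to be estimated is at most
\[
C\sum_{i\ge0}2^{i(\gamma-sp)}\sum_{j\ge0}(2^{-i}h_j)^{-sp}\mu_V(C2^{-i}h_j).
\]
We conclude by \eqref{mu}.
\end{proof}

\subsection{The discrete estimate for lifting}
The following proposition is the core of the paper.

\begin{proposition}\label{core}
Assume \eqref{T}, \eqref{A} and $sp<m\le n$. There are an odd integer $L$ and a constant $C$, depending only on $\pi,n,s,p$, with the following property.

Let $X$ be a finite union of cubes of level $0$, and let $\Q_j$ be the set of its cubes of level $j$. Let $J\ge1$ and let $w:X^\ell_J\to\E$ be a Lipschitz map which has a primitive. Set
\[
\bar w:=\pi\circ w,\qquad o(Q):=\osc_{Q^d_{j+1}}\bar w\quad\text{for }Q\in\Q_j,\ j<J.
\]
Then there are liftings $f_j:X^0_j\to\E$ of $\bar w$ and numbers $\lambda(Q)\ge0$, for $0\le j\le J$ and $Q\in\Q_j$, such that
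\begin{gather}
\osc_{Q^0_j}f_j\le C\lambda(Q),\label{c1}\\
|f_{j+1}(x')-f_j(x)|\le C(\lambda(Q)+o(Q))\quad\text{for }j<J,\ x\in Q^0_j,\ x'\in Q^0_{j+1},\label{c2}\\
\sum_{j\le J}\sum_{Q\in\Q_j}\lambda(Q)^ph_j^{n-sp}\le C\Bigl(h_0^{-sp}|X|+\sum_{j<J}\sum_{Q\in\Q_j}o(Q)^ph_j^{n-sp}\Bigr).\label{c3}
\end{gather}
\end{proposition}

\begin{proof}
Until $L$ is chosen in Step 5, all constants are independent of $L$.

Fix $\delta>0$, small compared with $\eta$. A cube $Q\in\Q_j$ is \emph{tame} if $\osc_{Q^d_j}\bar w\le\delta$, and \emph{good} if $j<J$ and $o(Q)\le\delta$. A good cube is tame, and so are its children. Let $T_j$ be the union of the tame cubes of level $j$. Let $v_j:T_j\to\N$ be obtained by interpolating multilinearly the values of $\bar w$ at the vertices, and then applying $\Pi_\N$. On a tame cube $Q$,
\begin{equation}\label{vj}
h_j\operatorname{Lip}(v_j|_Q)\le C\osc_{Q^0_j}\bar w,\qquad |v_j-\bar w|\le C\delta\ \text{ on }Q^d_j.
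\end{equation}

A \emph{model} on a subcomplex $Y$ of $(T_j)^\ell_j$ is a Lipschitz lifting $f$ of $v_j|_Y$, together with a primitive $b$ of $f$. It has \emph{size at most $\lambda$} on a cube $Q$ if, for all points and chains in $Q^\ell_j$,
\[
|f(x)-f(x')|\le\frac{\lambda}{h_j}|x-x'|,\qquad |b_k(c)|\le\Bigl(\frac\lambda{h_j}\Bigr)^{k-1}\mass(c)\quad(k\in I).
\]
A Lipschitz homotopy $\Psi$ on a subcomplex of $X^{\ell-1}_J$ is \emph{admissible} if $|\pi\circ\Psi-\bar w|\le\eta/2$ at all times. Fix a primitive $b^w$ of $w$. The model $(f,b)$ is \emph{compatible} if, on $Y^{\ell-1}$, some admissible homotopy from $w$ to $f$ transports $b^w$ to a primitive equivalent to $b$.

By \eqref{vj}, vertical homotopies between liftings of $v_j$ on $Y^{\ell-1}$ are admissible. Conversely, an admissible homotopy $\Psi$ between two such liftings can be replaced by the vertical homotopy $P(v_j,\Psi)$. The transport is unchanged up to equivalence, since $P_t(v_j,\Psi)$ joins the two homotopies with fixed ends.

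\smallskip
\emph{Step 1. There is a compatible model on $Y:=(T_j)^\ell_j$.}
This is trivial if $\ell=0$. Otherwise set $g:=P(v_j,w)$ on $Y^{\ell-1}$, and transport $b^w$ along the admissible homotopy $P_t(v_j,w)$. Let $e$ be an $\ell$-cell of $Y$. Since $w$ is defined on $e$, the map $g|_{\partial e}$ is null-homotopic in $\E$. In a trivialization, write $g|_{\partial e}=(v_j,\gamma)$. Then $\gamma$ is null-homotopic in $\E$, hence in $\F$ by Lemma~\ref{lemT}. So $g$ extends to a lifting of $v_j$ on $e$, and the primitive extends by (P2).

\smallskip
\emph{Step 2. There is a constant $\Lambda\ge1$ with the following property. Let $Z$ be a possibly empty union of tame cubes of level $j$. Let $(f',b')$ be a compatible model on $Z^\ell_j$, of size at most $1$ on each of these cubes. Then it extends to a compatible model on $Y=(T_j)^\ell_j$ of size at most $\Lambda$ on every tame cube.}

Rescale so that $h_j=1$. Start with the model $(g,b)$ of Step 1. As both models are compatible, there is a vertical homotopy from $g$ to $f'$ on $Z^{\ell-1}_j$ which transports $b$ to a primitive equivalent to $b'$. Extending it to $Y$ and using (P1), we may assume that $(g,b)=(f',b')$ on $Z_j^{\ell-1}$.

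Set $A_i:=Z^{\ell-1}_j\cup Y^i$. For $i=0,\dots,\ell-1$ in turn, we modify $(g,b)$ away from $A_{i-1}$ so that it satisfies uniform bounds on the cells of $A_i$. We use only vertical homotopies, along which $b$ is transported, and passages to equivalent primitives on $Y^{\ell-1}$. Thus compatibility is preserved, and $g$ remains defined on $Y$.

Let $e$ be an $i$-cell not in $Z$. The pair $(g,b)$ is already bounded on $\partial e$. We perform three operations on $e$.
\begin{enumerate}
\item If $i\in I$, then $\int_eg^*\theta_i=b_i(\partial e)$ is bounded. So Lemma~\ref{cellf} applies in all cases, and a vertical homotopy relative to $\partial e$ gives $g|_e$ a uniform Lipschitz bound.
\item If $i+1\in I$, consider the vertical homotopies from $g|_e$ to itself relative to $\partial e$. By inserting a sphere of the fibre into the constant homotopy, we can add any element of $\Gamma_{i+1}$ to $b_{i+1}(e)$. Since $\Gamma_{i+1}$ is a lattice in $W_{i+1}$, we can arrange that $|b_{i+1}(e)|\le C$.
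\item After extending these homotopies to $Y$, we replace $b$ on $e$ by the bounded primitive of Lemma~\ref{cellb}.
\end{enumerate}
A cycle in $A_i$ is the sum of a chain in $A_{i-1}$ and of chains in such cells $e$ with boundary in $\partial e$. Hence the third operation does not change the equivalence class on $A_i$, and (P1) extends the new primitive to $Y^{\ell-1}$.

It remains to treat the $\ell$-cells, on which compatibility imposes no condition. On those in $Z$ we use $(f',b')$. On the others we use Lemma~\ref{cellf}, then (P2) and Lemma~\ref{cellb}. The bounds on the faces of a cube give a bound for the size on that cube.

\smallskip
\emph{Step 3. Passing to the next level.}
Identify a cube $Q$ of level $j$ with $[-1,1]^n$. Let $t(x)$ be the $(\ell+1)$-th smallest of the numbers $|x_1|,\dots,|x_n|$, and define
\[
r(x)_i:=\max\{-1,\min\{1,x_i/t(x)\}\}.
\]
At a point of $Q^\ell_{j+1}$, at least $n-\ell$ coordinates are odd multiples of $1/L$, so $t\ge1/L$ there. Thus $r$ is a retraction of $Q^\ell_{j+1}$ onto $Q^\ell_j$. It preserves the faces of $Q$, and its definitions in adjacent cubes agree. It is piecewise projective, so it acts on polyhedral chains.

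For a child $Q'$ of $Q$, let $\kappa(Q')\in[1,L]$ be the minimum of $Lt$ on $(Q')^\ell_{j+1}$. On this set $r$ is $CL/\kappa(Q')$-Lipschitz. At most $CR^{\ell+1}L^{n-\ell-1}$ children have $\kappa(Q')\le R$. Since $s<1$, we can fix $\gamma$ with $sp<\gamma<\min\{p,\ell+1\}$, and then
\begin{equation}\label{count}
\sum_{Q'\subset Q}\kappa(Q')^{-p}\le\sum_{Q'\subset Q}\kappa(Q')^{-\gamma}\le CL^{n-\gamma}.
\end{equation}

Let $(f,b)$ be a compatible model on $(T_j)^\ell_j$, of size at most $\lambda(Q)$ on each tame $Q$. Let $Z$ be the union of the good cubes of level $j$, and let $Y:=Z^\ell_{j+1}$. On $Y$ set
\[
\Psi_t:=P_t(v_{j+1},f\circ r),\qquad f':=\Psi_1,
\]
and let $b'$ be the transport along $\Psi$ of the primitive $b\circ r_\#$ of $f\circ r$.

In a good cube $Q$ we have $|v_{j+1}-v_j\circ r|\le Co(Q)$, so $|\partial_t\Psi|\le Co(Q)\le C$ by \eqref{P}. On a child $Q'$, the pair $(f\circ r,b\circ r_\#)$ satisfies the size bounds of level $j+1$ with constant $C\lambda(Q)/\kappa(Q')$. By \eqref{vj}, the Lipschitz constant of $\Psi_t$ there is at most $C(o(Q)+\lambda(Q)/\kappa(Q'))/h_{j+1}$. Since $k-1\ge1$ for $k\in I$, it follows that $(f',b')$ has size at most
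\begin{equation}\label{size}
\lambda'(Q'):=C_1\Bigl(o(Q)+\frac{\lambda(Q)}{\kappa(Q')}\Bigr)
\end{equation}
on $Q'$. Moreover,
\begin{equation}\label{incr}
|f'(x')-f(x)|\le C(o(Q)+\lambda(Q))\qquad\text{for }x\in Q^0_j,\ x'\in Q^0_{j+1}.
\end{equation}

\smallskip
\emph{Step 4. The model $(f',b')$ is compatible.}
We may assume $\ell\ge1$. Let $A:=Z^{\ell-1}_j\subset Y^{\ell-1}$. On $A$, the map $r$ is the identity and $\Psi$ is admissible. So the restriction of $(f',b')$ to $A$ is obtained from $(w,b^w)$ by an admissible homotopy, up to equivalence. Take the model of Step 1 at level $j+1$ and deform it vertically. We get a compatible model $(g,b'')$ on $Y$ such that, on $A$, $g=f'$ and $b''$ is equivalent to $b'$.

The pair $(Z,A)$ is $(\ell-1)$-connected and the pair $(Z,Y)$ is $\ell$-connected. Hence $(Y,A)$ is $(\ell-1)$-connected, and there is a homotopy $\phi_t:Y^{\ell-1}\to Y$, relative to $A$, from the inclusion to a map into $A$. The maps $g\circ\phi_t$ and $f'\circ\phi_t$ both lift $v_{j+1}\circ\phi_t$. They coincide on $A$, and everywhere when $t=1$. By the relative homotopy lifting property, $g$ and $f'$ are vertically homotopic on $Y^{\ell-1}$, relative to $A$.

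This homotopy transports $b''$ to a primitive of $f'$ which agrees with $b'$ on cycles in $A$ and on boundaries. Every cycle of dimension at most $\ell-2$ in $Y^{\ell-1}$ is homologous there to a cycle in $A$. The two primitives are therefore equivalent, which proves the claim.

\smallskip
\emph{Step 5. Induction and choice of $L$.}
At level $0$, apply Step 2 with $Z=\emptyset$, and set $\lambda(Q):=\Lambda$ for all $Q\in\Q_0$. Suppose that the model of level $j<J$ has been built. Call a child $Q'$ of $Q\in\Q_j$ \emph{inherited} if $Q$ is good and $\lambda'(Q')\le1$. Keep $(f',b')$ on the inherited cubes, and extend it by Step 2 to obtain the model of level $j+1$. Set $\lambda(Q'):=\lambda'(Q')$ if $Q'$ is inherited, and $\lambda(Q'):=\Lambda$ otherwise.

Let $f_j$ be given by the model of level $j$ at the vertices of tame cubes, and by $w$ at the other vertices. Then \eqref{c1} holds, since $\lambda=\Lambda$ on cubes which are not tame. If $Q'$ is not inherited, then $o(Q)>\delta$ or $\lambda'(Q')>1$. In that case $o(Q)+\lambda(Q)/\kappa(Q')$ is bounded below by a positive constant. Together with \eqref{size}, \eqref{incr} and the boundedness of $\E$, this gives \eqref{c2} and
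\[
\lambda(Q')\le C\Bigl(o(Q)+\frac{\lambda(Q)}{\kappa(Q')}\Bigr)\qquad\text{for every child $Q'$ of every $Q\in\Q_j$.}
\]
Let $S_j:=\sum_{Q\in\Q_j}\lambda(Q)^ph_j^{n-sp}$. By \eqref{count},
\[
S_{j+1}\le CL^{sp}\sum_{Q\in\Q_j}o(Q)^ph_j^{n-sp}+CL^{sp-\gamma}S_j .
\]
We choose $L$ so that $CL^{sp-\gamma}\le1/2$ and sum over $j$. Since $S_0=\Lambda^ph_0^{-sp}|X|$, we obtain \eqref{c3}.
\end{proof}

\subsection{From Euclidean domains to manifolds}\label{euclid}
As in \cite{MVS}, we pass to a tubular neighbourhood. Let $\M'$ be $\M$ if $\partial\M=\emptyset$, and the double of $\M$ otherwise. Embed $\M'$ in $\R^n$ and set $O_\rho:=\{x:\dist(x,\M)<\rho\}$. For small $\rho_0$, the nearest point projection on $\M'$, followed by the folding $\M'\to\M$, is a Lipschitz retraction $q:O_{2\rho_0}\to\M$.

In local coordinates, $q$ is a linear projection, possibly followed by a reflection. So, after a cut-off, each $u\in\W(\M,\N)$ gives a map $U\in\W(\R^n,\R^\nu)$ with
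\begin{equation}\label{U}
U=u\circ q\ \text{ in }O_{\rho_0},\qquad |U|_{\W}^p\le C(1+|u|_{\W}^p).
\end{equation}
Fix $\rho<\rho_0/9$ so small that the segments $[x,q(x)]$, for $x\in O_{3\rho}$, lie in $O_{\rho_0/3}$.

\begin{lemma}\label{restr}
If $U$ has a lifting $\wt U\in\W(O_\rho,\E)$, then $u$ has a lifting with $|\wt u|_{\W}\le C|\wt U|_{\W(O_\rho)}$.
\end{lemma}

\begin{proof}
For $x\in\M$ and $|\xi|<\rho/2$, let $\varphi_\xi(x)$ be the sum of $x$ and of the component of $\xi$ normal to $\M'$ at $x$. Then $q\circ\varphi_\xi$ is the identity, the maps $\varphi_\xi$ are uniformly Lipschitz, and the image of $dx\,d\xi$ under $(x,\xi)\mapsto\varphi_\xi(x)$ has bounded density.

Compare $\wt U(\varphi_\xi(x))$ and $\wt U(\varphi_\xi(y))$ with the values of $\wt U$ on the ball of centre $\varphi_\xi(x)$ and radius $\min\{|x-y|,\rho/2\}$. Fubini's theorem then gives
\[
\int|\wt U\circ\varphi_\xi|_{\W(\M)}^p\,d\xi\le C|\wt U|^p_{\W(O_\rho)}.
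\]
Take $\wt u:=\wt U\circ\varphi_\xi$ for a suitable $\xi$.
\end{proof}

We also need a standard summation estimate. Let $\wt U_0,\dots,\wt U_J$ be uniformly bounded Lipschitz maps on $O_{2\rho}$ such that
\begin{equation}\label{sumh}
\|\wt U_{j+1}-\wt U_j\|_{L^p}+h_j\|\nabla(\wt U_{j+1}-\wt U_j)\|_{L^p}\le a_jh_j^s .
\end{equation}
For $|\tau|<\rho$ we have
\[
\|\wt U_J(\cdot+\tau)-\wt U_J\|_{L^p(O_\rho)}\le|\tau|\,\|\nabla\wt U_0\|_{L^p}+2\sum_{j<J}a_jh_j^s\min\{1,|\tau|/h_j\}.
\]
Since $0<s<1$, Young's inequality for series gives, with $C$ independent of $J$,
\begin{equation}\label{sum}
|\wt U_J|_{\W(O_\rho)}^p\le C\Bigl(1+\|\nabla\wt U_0\|_{L^p}^p+\sum_{j<J}a_j^p\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{th3}(ii)}
Let $U$ satisfy \eqref{U}, let $L$ be given by Proposition~\ref{core}, and fix $h_0<\rho/\sqrt n$. Let $X$ be the union of the cubes of level $0$ that meet $O_{2\rho}$, and $X'$ the union of those that meet $O_{\rho_0/3}$. Fix $J\ge1$.

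\smallskip
\emph{Choice of the grid.} Let $V:=U_t$, with $t\le h_J$ small. Then $V$ is continuous, $|V|_{\W}\le|U|_{\W}$, and $\dist(V(x),\N)^p\le\MO_U(x,t)$ on $X'$. Denote by $x_Q$ the lowest vertex of $Q$. We can choose the translation $a\in[0,h_0)^n$ so that
\begin{gather}
\sum_{j<J}\sum_{Q\in\Q_j}\bigl(\osc_{Q^d_{j+1}}V\bigr)^ph_j^{n-sp}\le C|U|_{\W}^p,\label{g1}\\
\dist(V,\N)\le\eta\quad\text{on }(X')^\ell_J,\label{g2}\\
\sum_{Q\in\Q_J}\int_Q|V(x_Q)-U|^p\le4\sup_{|\tau|\le(\sqrt n+1)h_J}\|U(\cdot+\tau)-U\|_{L^p}^p.\label{g3}
\end{gather}
Indeed, by Chebyshev's inequality each condition fails for at most a quarter of the translations. For \eqref{g1} this follows from Lemma~\ref{osc}, for \eqref{g2} from \eqref{vmo} with $t$ small enough, and for \eqref{g3} from Fubini's theorem. Set $v:=\Pi_\N\circ V$ on $(X')^\ell_J$.

\smallskip
\emph{A topological lifting.} We claim that there is a continuous map $w:X^\ell_J\to\E$ with
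\[
\pi\circ w=v\ \text{ on }X^d_J,\qquad w^*[\theta_k]=0\ \text{ for }k\in I.
\]
This is clear if $\ell=0$. Otherwise triangulate $\M$, and give $X$ and $X'$ their cell structures of level $J$. Let $\alpha:X\to\M$ and $\beta:\M\to X'$ be cellular approximations of $q$ and of the inclusion. By the choice of $\rho$, the map $\beta\circ\alpha$ is homotopic in $X'$ to the inclusion. A cellular homotopy between them keeps $X^{\ell-1}_J$ inside $(X')^\ell_J$.

By \eqref{T}, $v\circ\beta$ has a lifting $g:\M^\ell\to\E$. On $X^{\ell-1}_J$, the map $\pi\circ g\circ\alpha$ is homotopic to $v$. Lifting this homotopy and extending it to $X^\ell_J$, we deform $g\circ\alpha$ into a map $w$ that lifts $v$ on $X_J^{\ell-1}$. For $k\in I$ we have $H^k(\M^\ell;\R)=H^k(\M;\R)=0$, so $w^*[\theta_k]=0$. The claim follows.

We replace $w$ by a Lipschitz map, which then has a primitive. We take it so close to $w$ that $|\pi\circ w-v|\le1/J$ on $X^d_J$ and, by \eqref{g1},
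\[
\sum_{j<J}\sum_{Q\in\Q_j}o(Q)^ph_j^{n-sp}\le C(1+|u|_{\W}^p).
\]

\smallskip
\emph{Passage to the limit.} Apply Proposition~\ref{core}, and let $\wt U_j$ be the multilinear interpolation of $f_j$, with values in the ambient space of $\E$. By \eqref{c1} and \eqref{c2}, the bound \eqref{sumh} holds with
\[
a_j^p=C\sum_{Q\in\Q_j}(\lambda(Q)+o(Q))^ph_j^{n-sp}.
\]
Hence \eqref{c3} and \eqref{sum} give
\[
|\wt U_J|^p_{\W(O_\rho)}\le C(1+|u|^p_{\W}),
\]
with $C$ independent of $J$.

Let $z_J$ be the step map equal to $f_J(x_Q)\in\E$ on each $Q\in\Q_J$. By \eqref{c1} and \eqref{c3}, $\|\wt U_J-z_J\|_{L^p(O_\rho)}=O(h_J^s)$. By \eqref{g3}, $\pi\circ z_J\to U$ in $L^p(O_\rho)$ as $J\to\infty$. By the compact embedding of $\W$ in $L^p_{\mathrm{loc}}$, a subsequence of $(\wt U_J)$ converges a.e.\ in $O_\rho$. Its limit $\wt U$ takes values in $\E$ and lifts $U$. Fatou's lemma and Lemma~\ref{restr} complete the proof.\qed

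\subsection{Existence of liftings when $sp\ge m$}\label{super}
We prove the sufficiency part of Theorem~\ref{th3}(iii). Here $\MO_U(x,t)\to0$ uniformly on $O_{3\rho}$ as $t\to0$, because it is bounded by $Ct^{sp-m}$ times the energy of $u$ on a ball of radius $Ct$.

Let $\varphi$ be a mollifier supported in $B_1$. Set $v_j:=\Pi_\N(U*\varphi_{h_j})$ and $o_j:=\MO_U(\cdot,h_j)^{1/p}$ on $\overline{O_{2\rho}}$. For $h_0$ small, depending on $u$ and $L$, these maps are well defined and
\[
|v_{j+1}-v_j|+h_j|\nabla v_{j+1}|\le C_Lo_j\le\eta .
\]
The map $v_0$ is homotopic to $v_0\circ q$, so it has a Lipschitz lifting $\wt U_0$. Define $\wt U_{j+1}:=P(v_{j+1},\wt U_j)$ and $\lambda_j:=h_j|\nabla\wt U_j|$. Then
\[
|\wt U_{j+1}-\wt U_j|\le C_Lo_j,\qquad\lambda_{j+1}\le C_Lo_j+CL^{-1}\lambda_j,
\]
with $C$ independent of $L$. Choose $L$ with $CL^{s-1}\le1/2$. By \eqref{mu},
\[
\sum_jh_j^{-sp}\bigl(\|o_j\|_{L^p}^p+\|\lambda_j\|_{L^p}^p\bigr)<\infty .
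\]
So $\wt U_j$ converges in $L^p$ to a lifting of $U$, which belongs to $\W(O_\rho)$ by \eqref{sum}. We conclude by Lemma~\ref{restr}.\qed

\section{Topological singularity}\label{s4}

The next proposition gives Theorem~\ref{th3}(i). Together with Section~\ref{super}, it also gives Theorem~\ref{th3}(iii).

\begin{proposition}
Let $i:=\min\{\ell,m\}$. If the lifting property holds, then for every smooth triangulation, every continuous map $f:\M^i\to\N$ has a continuous lifting.
\end{proposition}

\begin{proof}
We may assume that $i\ge1$ and, after a homotopy, that $f$ is Lipschitz. If $i=m$, set $u:=f$. Otherwise let $u$ be the extension of $f$ which is homogeneous in each simplex of dimension greater than $\ell$. Its gradient is bounded by a multiple of the inverse distance to the dual skeleton, which has codimension $\ell+1$. Thus $u\in W^{1,\gamma}$ for $sp<\gamma<\min\{p,\ell+1\}$. Since $u$ is bounded, in local coordinates we have $\|u(\cdot+\tau)-u\|_{L^p}^p\le C|\tau|^\gamma$, and so $u\in\W$.

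Let $\wt u$ be a $\W$ lifting of $u$. Associate $U$ and $\wt U$ to $u$ and $\wt u$ as in \eqref{U}. The map $U$ is uniformly continuous in a neighbourhood of $\M^i$ in $\R^n$. By \eqref{vmo}, there are arbitrarily small $t$ and $a$ for which $\MO_{\wt U}(\cdot,t)$ is uniformly as small as we wish on $\M^i+a$.

For $x\in\M^i+a$, the mean $\wt U_t(x)$ is then close to $\wt U(x')$ for some $x'\in B_t(x)$ with $\pi(\wt U(x'))=U(x')$. Hence $x\mapsto\Pi_\E(\wt U_t(x+a))$ is a continuous map on $\M^i$ whose projection is uniformly close to $f$, and therefore homotopic to $f$. It follows that $f$ lifts.
\end{proof}

\section{Analytical singularity}\label{s5}

\subsection{A lower bound for liftings}
In this subsection we are given an integer $k$ with $2\le k\le sp<m$, together with:
\begin{itemize}
\item a smooth map $\sigma:\wh\E\to\X$ between closed manifolds, where $\wh\E\subset\R^\nu$ may be disconnected;
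\item a closed $k$-form $\omega$ on $\X$ such that $\sigma^*\omega$ is exact;
\item a smooth $\Z^k$-periodic map $g:\R^k\to\X$ with $\int_{[0,1]^k}g^*\omega\ne0$.
\end{itemize}
For $x\in\R^m$, set $g_R(x):=g(Rx_1,\dots,Rx_k)$.

\begin{lemma}\label{lower}
There is $c>0$ such that, for large $R$, every $\wt v\in\W(B_2,\wh\E)$ with $\sigma\circ\wt v=g_R$ satisfies $|\wt v|^p_{\W(B_2)}\ge cR^{sp+1}$.
\end{lemma}

\begin{proof}
View $\omega$ as a form on $\X\times\R^\nu$. It is exact on the graph $\{(\sigma(z),z):z\in\wh\E\}$, hence on a tubular neighbourhood of this graph. So there are $\varepsilon>0$ and a compactly supported form $\beta$ such that $\Omega:=\omega-d\beta$ vanishes within distance $\varepsilon$ of the graph.

For $x\in B_1$ and $0<t\le1/R$, set
\[
\Phi_t(x):=(g_R(x),\wt v*\varphi_t(x)),\qquad D_t:=\{x\in B_1:|\wt v*\varphi_t(x)-\wt v(x)|>\varepsilon\}.
\]
Then $|\nabla_{x,t}\Phi|\le C/t$, the form $\Phi^*\Omega$ vanishes for a.e.\ $x\notin D_t$, and
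\begin{equation}\label{D}
\int_0^{1/R}|D_t|\,\frac{dt}{t^{1+sp}}\le C|\wt v|^p_{\W(B_2)} .
\end{equation}
Let $\psi:=\zeta\,dx_{k+1}\wedge\dots\wedge dx_m$, with $\zeta\in C_c^\infty(B_1)$ and $\int\zeta=1$, and let
\[
S(t):=\int_{B_1}\Phi_t^*\Omega\wedge\psi .
\]
Since $\Omega$ is closed, $S'(t)=\pm\int_{B_1}(\iota_{\partial_t}\Phi^*\Omega)\wedge d\psi$. Therefore
\[
|S(t)|+|S'(t)|\le Ct^{-k}|D_t| .
\]
As $k\le sp$, \eqref{D} shows that $\liminf_{t\to0}|S(t)|=0$, and then that
\[
|S(1/R)|\le CR^{k-1-sp}|\wt v|^p_{\W(B_2)} .
\]
On the other hand, integrating the term $d\beta$ by parts and using periodicity, we get
\[
S(1/R)=\int_{B_1}g_R^*\omega\wedge\psi+O(R^{k-1})=R^k\Bigl(\int_{[0,1]^k}g^*\omega+o(1)\Bigr).
\]
The lemma follows by comparing the last two displays.
\end{proof}

\begin{lemma}\label{glue}
Let $B\subset\M$ be a closed coordinate ball. There is $v\in\W(\M,\X)$ whose restriction to $B$ is not of the form $\sigma\circ\wt v$ with $\wt v\in\W(B,\wh\E)$.
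\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$. The map $x\mapsto g_R(\chi(x)x)$ is $CR$-Lipschitz and equals $g(0)$ outside $B_3$. Its energy $|\cdot|_{\W}^p$ is therefore at most $CR^{sp}$ for $R\ge1$.

Take $R_i:=4^i$ and define $r_i$ by $r_i^{m-sp}R_i^{sp}=2^{-i}$. Since $\sum r_i<\infty$, for $i\ge i_0$ we can place copies of these maps, dilated by $r_i$, in disjoint balls inside $B$. Let $v$ be given by these copies, and by $g(0)$ elsewhere. At most two copies contribute to any difference $v(x)-v(y)$, so $|v|^p_{\W}\le C\sum2^{-i}<\infty$. By Lemma~\ref{lower}, a lifting on $B$ would have energy at least $cr_i^{m-sp}R_i^{sp+1}=c2^i$ for all large $i$.
\end{proof}

\subsection{The obstruction carried by an infinite kernel}
We use two classical facts.
\begin{itemize}
\item The homotopy groups of a simply-connected closed manifold are finitely generated. If they are finite in degrees below $k$, the Hurewicz map in degree $k$ has finite kernel \cite{Se}.
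\item For a compact connected Lie group, the homotopy groups are finitely generated and all the Hurewicz maps to real homology have finite kernel (the Cartan--Serre theorem, see \cite[Appendix]{MM}).
\end{itemize}

\begin{proposition}\label{kernel}
Let $sp<m$ and $1\le k\le\ell-1$. Assume that the kernel $K$ of $\pi_k(\F)\to\pi_k(\E)$ is infinite, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\pi_1(\F),\dots,\pi_{k-1}(\F)$ are finite and $K$ has finite index in $\pi_k(\F)$;
\item[(b)] $\F$ is diffeomorphic to a Lie group.
\end{enumerate}
Then the lifting property fails.
\end{proposition}

\begin{proof}
For each component $\F_c$ of the fibre, let $\partial_c:\pi_{k+1}(\N)\to\pi_k(\F_c)$ be the connecting homomorphism. Its image $K_c\simeq K$ is abelian, infinite and finitely generated. So the classes $\alpha$ for which $\partial_c\alpha$ has finite order span a proper subspace of $\pi_{k+1}(\N)\otimes\mathbb Q$. A rational vector space is not a finite union of proper subspaces. Hence there is a smooth $\alpha:\Sp^{k+1}\to\N$ such that every $\partial_c\alpha$ has infinite order.

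The pull-back bundle $\alpha^*\E\to\Sp^{k+1}$ has one component $\E_c$ for each $\F_c$. We choose a finite connected covering $\wh\E_c\to\E_c$ as follows.
\begin{itemize}
\item In case (b), take $\wh\E_c=\E_c$.
\item In case (a) with $k\ge2$, take the universal covering.
\item In case (a) with $k=1$, take the covering associated with the subgroup $K_c/\langle\partial_c\alpha\rangle$ of $\pi_1(\E_c)=\pi_1(\F_c)/\langle\partial_c\alpha\rangle$. Its fibre over $\Sp^2$ has the abelian fundamental group $K_c$.
\end{itemize}
In each case the fibre $\wh\F_c$ of $\wh\E_c\to\Sp^{k+1}$ is connected, and the Hurewicz image of $\partial_c\alpha$ has infinite order in $H_k(\wh\F_c)$. In the exact sequence
\[
H_{k+1}(\wh\E_c)\to H_{k+1}(\wh\E_c,\wh\F_c)\simeq\Z\to H_k(\wh\F_c),
\]
a generator of the middle group is sent to this image. So the first arrow vanishes. It follows that the volume form of $\Sp^{k+1}$ pulls back to an exact form on $\wh\E:=\bigsqcup_c\wh\E_c$.

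Apply Lemma~\ref{glue} in degree $k+1\le sp$, with $\X=\Sp^{k+1}$ and with $g$ of degree one on the torus. Let $v$ be the resulting map, and suppose that $\alpha\circ v\in\W(\M,\N)$ has a $\W$ lifting $\wt u$. Then $(v,\wt u)\in\W(B,\alpha^*\E)$. Since $sp\ge1$, characteristic functions in $\W(B)$ are constant \cite[Theorem B.1]{BBM}, so this map takes its values in a single $\E_c$. Since $sp\ge2$, it lifts to $\W(B,\wh\E_c)$, by \cite[Theorem 1]{MVS} or by Theorem~\ref{th3}(ii). This contradicts the choice of $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
Theorem~\ref{th3}(ii) shows that (b) implies (a). Conversely, (a) implies \eqref{T} by Theorem~\ref{th3}(i). Suppose that $\pi_k(\F)$ is infinite for some $1\le k\le\ell-1$, and take the least such $k$. The image of $\pi_k(\F)$ in $\pi_k(\E)$ is finite, so the kernel is infinite and has finite index. Proposition~\ref{kernel}(a) then contradicts the lifting property.\qed

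\subsection{Proof of Theorem~\ref{th2}}
That (a) implies (b) follows from Theorem~\ref{th3}(i), Lemma~\ref{lemT} and Proposition~\ref{kernel}(b).

Assume (b). If $\ell=1$, we apply Lemma~\ref{lemT} and Theorem~\ref{th3}(ii) directly. If $\ell\ge2$, we first reduce to a fibre with finite fundamental group. Let $\chi$ be the projection of $G$ on the torus $T:=G/[G,G]$, and let $H_0$ be the identity component of $H$. Write $T=\chi(H_0)\times T'$ with $T'$ a subtorus, and set
\[
G':=\chi^{-1}(T'),\qquad H':=H\cap G'.
\]
The group $G'$ is connected and acts transitively on $G/H$, with stabilizer $H'$. It suffices to find liftings to $G'\subset G$.

Since $H/H'\simeq G/G'$ is a torus, $\pi_k(H')\to\pi_k(H)$ is injective for all $k\ge1$. By (b), the map $\pi_k(H')\to\pi_k(G)$ therefore has finite kernel for $1\le k\le\ell-1$, and is injective for $k=\ell-1$. The same then holds for $\pi_k(H')\to\pi_k(G')$. In particular $G'\to G/H$ satisfies \eqref{T}, by Lemma~\ref{lemT}.

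The identity component of $H'$ lies in the semisimple group $[G,G]$, whose fundamental group is finite. Hence $\pi_1(H')\to\pi_1(G)$ has finite image as well as finite kernel, and $\pi_1(H')$ is finite. For $2\le k\le\ell-1$, the map $\pi_k(H')\to H_k(G';\R)$ has finite kernel by the Cartan--Serre theorem. Thus \eqref{A} holds, and Theorem~\ref{th3}(ii) applies.\qed

\subsection{Proof of Theorem~\ref{th4}}
Let $\N:=\Sp^2\times\Sp^2$. Let $\phi:\N\to\Sp^4$ be a smooth map of degree one which is constant on $\Sp^2\vee\Sp^2$, and let $\E$ be the pull-back by $\phi$ of the Hopf bundle $\Sp^7\to\Sp^4$. This bundle has a section over $\Sp^2\vee\Sp^2$. Since $\pi_k(\N)=\pi_k(\Sp^2)\oplus\pi_k(\Sp^2)$, the section splits the homotopy sequence, which is therefore isomorphic to that of $\N\times\Sp^3$.

Let $\omega$ be the pull-back by $\phi$ of the volume form of $\Sp^4$. The form $\pi^*\omega$ is exact, because $\phi\circ\pi$ factors through $\Sp^7$. The product of two degree one maps from the $2$-torus to $\Sp^2$ gives a periodic map $g:\R^4\to\N$ with $\int_{[0,1]^4}g^*\omega\ne0$. For $4\le sp<m$, Lemma~\ref{glue} with $\sigma=\pi$ provides a map in $\W(\M,\N)$ which has no $\W$ lifting.\qed

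\begin{thebibliography}{99}
\bibitem{AK} D. Auckly and L. Kapitanski, \emph{The Pontrjagin--Hopf invariants for Sobolev maps}, arXiv:0711.0546.
\bibitem{B14} F. Bethuel, \emph{A new obstruction to the extension problem for Sobolev maps between manifolds}, J. Fixed Point Theory Appl. 15 (2014), 155--183.
\bibitem{B20} F. Bethuel, \emph{A counterexample to the weak density of smooth maps between manifolds in Sobolev spaces}, Invent. Math. 219 (2020), 507--651.
\bibitem{BC} F. Bethuel and D. Chiron, \emph{Some questions related to the lifting problem in Sobolev spaces}, Contemp. Math. 446 (2007), 125--152.
\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Lifting in Sobolev spaces}, J. Anal. Math. 80 (2000), 37--86.
\bibitem{BBM2} J. Bourgain, H. Brezis and P. Mironescu, \emph{Lifting, degree, and distributional Jacobian revisited}, Comm. Pure Appl. Math. 58 (2005), 529--551.
\bibitem{CDMW} G. R. Chambers, D. Dotterrer, F. Manin and S. Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. 31 (2018), 1165--1203.
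\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.
\bibitem{FW} S. Ferry and S. Weinberger, \emph{Quantitative algebraic topology and Lipschitz homotopy}, Proc. Natl. Acad. Sci. USA 110 (2013), 19246--19250.
\bibitem{GLZ} A. Guerra, X. Lamy and K. Zemas, \emph{Some lifting and approximation properties for maps in $W^{1,2}(\mathbb B^3;\Sp^2)$}, arXiv:2605.14507.
\bibitem{He} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.
\bibitem{Ko} S. Koshkin, \emph{Gauge theory of Faddeev--Skyrme functionals}, arXiv:0907.0899.
\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.
\bibitem{MVS} P. Mironescu and J. Van Schaftingen, \emph{Lifting in compact covering spaces for fractional Sobolev mappings}, Anal. PDE 14 (2021), 1851--1871; arXiv:1907.01373.
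\bibitem{MoVS} A. Monteil and J. Van Schaftingen, \emph{Uniform boundedness principles for Sobolev maps into manifolds}, Ann. Inst. H. Poincar\'e C 36 (2019), 417--449.
\bibitem{Se} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.
\bibitem{VS1} J. Van Schaftingen, \emph{Lifting of fractional Sobolev mappings to noncompact covering spaces}, arXiv:2301.07663.
\bibitem{VS2} J. Van Schaftingen, \emph{The extension of traces for Sobolev mappings between manifolds}, arXiv:2403.18738.
\end{thebibliography}

\end{document}
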